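\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HHI}{\mathbb{H}^{\infty}}
\newcommand{\PSLR}{\mathrm{PSL}_{2}(\mathbb{R})}
\newcommand{\PGL}{\mathrm{PGL}_{2}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\bir}{\mathrm{Bir}(\mathbb{P}^{2})}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Xb}{\overline{X}}

\newtheorem{main}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}

\title{Quasi-K\"ahler groups and real hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending a theorem of Delzant and Py, we classify the minimal isometric actions of quasi-K\"ahler groups on real hyperbolic spaces of dimension at least $2$, finite or infinite, in which some element is hyperbolic. Such an action either factors through a fibration onto a hyperbolic $2$-orbifold, or comes from a holomorphic map to an arithmetic quotient of a polydisc and from the standard or an exotic action of $\PSLR$. Nothing is assumed on the monodromy at infinity, and the action may fix a boundary point. We give an application to the Cremona group.
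\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Quasi-K\"ahler groups and real hyperbolic spaces}

A connected complex manifold $X$ is {\it quasi-K\"ahler} if it is the complement of a proper analytic subset, possibly empty, of a compact K\"ahler manifold. Smooth quasi-projective varieties are the main examples. Throughout, $X$ is such a manifold, $\Xt$ is its universal cover and $\Gamma$ is its fundamental group. We study the isometric actions of $\Gamma$ on a real hyperbolic space $\HH$, which is either some $\HH^{m}$ or the separable infinite dimensional space $\HHI$.

When $X$ is compact, Carlson and Toledo \cite{ct} proved that homomorphisms of $\Gamma$ onto cocompact lattices of $\Isom(\HH^{m})$, $m\ge 3$, come from Riemann surfaces. Delzant and Py \cite{dp} then treated all non-elementary actions. To state their result and ours we need some vocabulary. We write $\Delta$ for the unit disc.

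\begin{defi}
Let $\Lambda$ be a discrete subgroup of $\PSLR^{r}$. A holomorphic map $p:X\to \Delta^{r}/\Lambda$ is given by a homomorphism $p_{*}:\Gamma\to\Lambda$ and a $p_{*}$-equivariant holomorphic map $\Xt\to\Delta^{r}$. If $r=1$ and $\Lambda$ is a lattice, $C=\Delta/\Lambda$ is a {\it hyperbolic $2$-orbifold} and $\pi_{1}^{orb}(C)=\Lambda$. The map $p:X\to C$ is then a {\it fibration} if it is onto, has connected general fiber, and extends holomorphically to suitable compactifications. A homomorphism $\rho$ defined on $\Gamma$ {\it factors through} the fibration $p$ if $\ker p_{*}\subset\ker\rho$.
\end{defi}

An isometry $g$ of $\HH$ is {\it hyperbolic} if its translation length $\ell(g)$ is positive. An action is {\it non-elementary} if it preserves no geodesic and no point of $\HH\cup\partial\HH$. It is {\it minimal} if $\HH$ is the only nonempty closed invariant totally geodesic subspace.

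By \cite[Theorem 2]{dp}, for each $t\in(0,1)$ there are a continuous minimal action $\rho_{t}$ of $\PSLR$ on $\HHI$ and an equivariant harmonic map $f_{t}:\Delta\to\HHI$ whose image has curvature $-2/(t(t+1))$. These are the {\it exotic} actions. We let $\rho_{1}$ be the standard action on $\HH^{2}=\Delta$ and $f_{1}$ the identity.

The main theorem of \cite{dp} asserts that if $X$ is {\it compact}, a minimal {\it non-elementary} action of $\Gamma$ factors either through a fibration onto a hyperbolic $2$-orbifold, or through a homomorphism to $\PSLR$ with dense image followed by a continuous action of $\PSLR$. The extension to quasi-projective varieties is raised there as a possibility. We remove the compactness assumption, we allow a fixed point at infinity, and we determine the exceptional actions.

\begin{main}\label{A}
Let $X$ be a quasi-K\"ahler manifold and let $\rho:\Gamma\to\Isom(\HH)$ be a minimal action, with $2\le\dim\HH\le\infty$. Assume that $\rho(\Gamma)$ contains a hyperbolic isometry. Then one of the following holds.
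\begin{enumerate}
\item The action $\rho$ factors through a fibration of $X$ onto a hyperbolic $2$-orbifold.
\item There are an irreducible arithmetic lattice $\Lambda<\PSLR^{r}$ with $r\ge2$, a holomorphic map $p:X\to\Delta^{r}/\Lambda$ and $t\in(0,1]$ such that the first component $\theta:\Gamma\to\PSLR$ of $p_{*}$ has dense image and $\rho$ is conjugate to $\rho_{t}\circ\theta$.
\end{enumerate}
The first case holds whenever $\rho$ fixes a point of $\partial\HH$ or $3\le\dim\HH<\infty$. For a given $X$, finitely many homomorphisms $\theta$ account for all the actions which are not of the first kind.
\end{main}

Let us comment on the hypotheses. First, minimality is only a normalization: if $\rho(\Gamma)$ contains hyperbolic isometries, their axes span the unique minimal invariant subspace $\HH_{\rho}$. Second, the other hypotheses are needed. The group $\pi_{1}(\C^{*})$ acts on a line by translations, and the fundamental group of an elliptic curve acts minimally on $\HH^{3}$ by parabolic isometries. More generally every affine isometric action on a Hilbert space gives an action on $\HH$ with no hyperbolic element. Third, the second case occurs for every $t$, for instance when $X$ is a Hilbert modular variety.

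Several special cases were known besides \cite{dp}. For $X$ quasi-projective, representations into ${\rm SL}_{2}(\C)$ were classified by Corlette and Simpson \cite{cs} when the monodromy at infinity is quasi-unipotent, and by Loray, Pereira and Touzet \cite{lpt} in general. This corresponds to $\dim\HH\le3$. Monod and Py \cite{mp} classified the continuous actions of $\Isom(\HH^{m})$ on $\HHI$. For $X$ projective and $\rho$ non-elementary, the alternative above thus amounts to a combination of \cite{dp,mp,cs}. Non-elementary actions of irreducible higher rank lattices are described in \cite{zhao}. Finally, actions on $\HH^{2}$ and $\HH^{3}$ with a fixed point at infinity are governed by the cohomology of rank one local systems \cite{beauville,arapura,acm}; see \cite{delzant,liu} for the related theory of the Bieri--Neumann--Strebel invariant. To our knowledge, the result for $\HHI$ is new for general noncompact $X$, and the statement about fixed points in $\partial\HHI$ is new even for compact $X$.

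A Zariski dense subgroup of $\Isom(\HH^{m})$ acts minimally and contains hyperbolic elements. Hence:

\begin{cor}
For $m\ge3$, every homomorphism $\Gamma\to\Isom(\HH^{m})$ with Zariski dense image factors through a fibration of the quasi-K\"ahler manifold $X$ onto a hyperbolic $2$-orbifold.
\end{cor}

Applying Theorem~\ref{A} to $\HH_{\rho}$, we also see that dimension $2$ detects all the others.

\begin{cor}\label{two}
If $\Gamma$ acts on $\HHI$ with a hyperbolic element and no invariant geodesic, there is a homomorphism $\Gamma\to\PSLR$ whose image is a lattice or is dense.
\end{cor}

\begin{exam}
The mapping class group of a closed surface of genus at least $3$ is the fundamental group of a smooth quasi-projective variety, and its homomorphisms to ${\rm GL}_{3}(\C)$ are trivial \cite{fh}. Both $\PSLR$ and $\Isom(\R)$ embed in ${\rm GL}_{3}(\C)$. By Corollary~\ref{two}, no action of this group on $\HHI$ has a hyperbolic element.
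\end{exam}

\subsection{The Cremona group}

The group $\bir$ of birational maps of the complex projective plane acts on an infinite dimensional real hyperbolic space, the Picard--Manin space (see \cite[\S5]{dp}). A birational map is called hyperbolic if it acts there as a hyperbolic isometry. Let $G_{toric}=(\C^{*})^{2}\rtimes{\rm GL}_{2}(\Z)$ be the automorphism group of the variety $(\C^{*})^{2}$. The next statement extends \cite[Corollary 2]{dp} to the noncompact case.

\begin{main}\label{B}
Let $\rho:\Gamma\to\bir$ be a homomorphism whose image contains a hyperbolic element. Then $\rho(\Gamma)$ is virtually cyclic, or $\rho(\Gamma)$ is conjugate to a subgroup of $G_{toric}$, or the restriction of $\rho$ to some finite cover of $X$ factors through a fibration onto a hyperbolic $2$-orbifold.
\end{main}

\subsection{About the proofs}

As in \cite{dp}, we look for an equivariant map $f:\Xt\to\HH$ which is constant on the leaves of a holomorphic foliation of codimension one, and we then build a quotient Riemann surface. There are two new difficulties.

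If a loop around a divisor at infinity acts as a hyperbolic isometry, all equivariant maps have infinite energy. Pluriharmonic maps of infinite energy were constructed by Jost and Zuo \cite{jz}, Mochizuki \cite{mochizuki} and Daskalopoulos and Mese \cite{dm}, for quasi-projective $X$ and locally compact targets. We borrow from them the use of a Poincar\'e type metric and of a model map. We then modify the energy density so that it stays nonnegative, keeps the same Euler--Lagrange equation, and becomes integrable for the model map. One minimization gives both the harmonic map and the estimate needed in the Bochner formula, with no use of hyperplane sections or of local compactness.

If $\rho$ fixes a point at infinity, we view it as an action by similarities of a Hilbert space and solve a linear equation instead. Here it is the parabolic monodromy at infinity which may force infinite energy. We avoid this by replacing the distance of the Hilbert space by its fourth root, which changes the action but not its kernel.

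The quotient is defined by an equivalence relation on germs of $f$, an idea of Mok \cite{mok} also used in \cite{dp}. We study it in a different way, through a transverse Riemannian metric. Arithmeticity is obtained by the method of Gromov--Schoen \cite{gs} and Corlette--Simpson \cite{cs}, which examines all the completions of the trace field.

Section~\ref{exotic} characterizes the actions $\rho_{t}$. The map $f$ is constructed in section~\ref{harmonic} for non-elementary actions and in section~\ref{focal} for the others. Theorems~\ref{A} and~\ref{B} are proved in sections~\ref{factor} and~\ref{cremona}. Section~\ref{regularity} contains the proof of a regularity lemma.

\section{Exotic actions of $\PSLR$}\label{exotic}

We refer to \cite{bim,dsu} for the geometry of $\HH$, and use two models. In the first, $\HH$ is a sheet of the hyperboloid $\{\langle v,v\rangle=-1\}$ in a real Hilbert space $\mathscr H$ with a form $\langle\cdot,\cdot\rangle$ of signature $(\dim\HH,1)$. In the second, $\HH=E\times\R_{>0}$ is the upper half-space over a Hilbert space $E$. The stabilizer of $\infty$ is the group of similarities of $E$, and a similarity is hyperbolic exactly when its ratio is not $1$.

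A subset is {\it total} if it lies in no proper closed totally geodesic subspace. An isometry between total subsets of two hyperbolic spaces extends uniquely to the ambient spaces. The next proposition is the form of the classification of Monod and Py \cite{mp} that we need; it has a short proof.

\begin{prop}\label{spherical}
Let a dense subgroup $\Lambda$ of $\PSLR$ act isometrically on $\HH$. Let $u:\Delta\to\HH$ be a continuous equivariant map with total image, which is smooth, harmonic and nonconstant on some disc. Then the action is conjugate to the restriction of $\rho_{t}$ for some $t\in(0,1]$. Moreover $\ell(\rho_{t}(g))=t\,\ell(g)$ for all $g\in\PSLR$.
\end{prop}

\begin{proof}
By density, the kernel $\kappa(a,b)=\cosh d(u(a),u(b))=-\langle u(a),u(b)\rangle$ is invariant under $\PSLR$. So the action extends to $\PSLR$, and $u$ remains equivariant. Therefore $u$ is smooth and harmonic everywhere, $|du|^{2}$ is a constant $c>0$, and $u$ induces $c/2$ times the hyperbolic metric of $\Delta$. Thus $u$ is a minimal immersion, and the Gauss equation gives $-2/c\le-1$. We write $c=t(t+1)$ with $t\in(0,1]$.

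The harmonic map equation reads $\Delta_{hyp}u=cu$. So $\kappa(a,\cdot)$ is the radial eigenfunction with eigenvalue $c$ and value $1$ at $a$, namely the Legendre function $P_{t}(\cosh d(a,\cdot))$. The same reasoning applies to $f_{t}$ and gives the same kernel. Hence an isometry carries $u$ to $f_{t}$, and it conjugates the actions. The last assertion holds because $P_{t}(\cosh d)$ is comparable to $e^{td}$.
\end{proof}

\section{Harmonic maps of infinite energy}\label{harmonic}

In sections~\ref{harmonic} to~\ref{factor}, $\rho$ satisfies the hypotheses of Theorem~\ref{A}. It preserves no geodesic, so $\rho(\Gamma)$ is not virtually abelian: a normal abelian subgroup of finite index would have a unique invariant geodesic. Either $\rho$ fixes a point of $\partial\HH$, or it is non-elementary. In the second case $\rho(\Gamma)$ contains two hyperbolic elements without common fixed point, and hence a nonabelian free group.

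If $X$ is a curve, it is therefore hyperbolic and the identity map is a fibration through which $\rho$ factors. We assume from now on that $n=\dim_{\C}X\ge2$. The maps we wish to construct are the following.

\begin{defi}\label{adm}
A continuous equivariant map $f:\Xt\to\HH$ is {\it admissible} if there are a $\Gamma$-invariant proper analytic subset $S\subset\Xt$ and a $\Gamma$-invariant $(1,1)$-form $\eta$ with the following property. Every point of $\Xt-S$ has a neighborhood with a holomorphic submersion $z$ onto a disc $T$ such that:
\begin{enumerate}
\item $\eta$ is the pull-back of the area form of a real analytic conformal metric on $T$;
\item $f=g\circ z$, where $g:T\to\HH$ is real analytic and has rank $2$ on a dense set.
\end{enumerate}
\end{defi}

This section is devoted to the proof of:

\begin{prop}\label{exist}
If $\rho$ is non-elementary, there is an admissible pluriharmonic map $f:\Xt\to\HH$.
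\end{prop}

\subsection{The geometry at infinity}\label{infinity}

We put $d^{c}=i(\overline\partial-\partial)$ and let the complex structure $J$ act on forms in such a way that $d^{c}\varphi=Jd\varphi$ for functions and $J(a\wedge b)=Ja\wedge Jb$. Thus $d^{c}\log|z|=d\arg z$, and $a\wedge Ja\ge0$ for every real $1$-form $a$.

By Hironaka's theorem $X=\Xb-D$, where $\Xb$ is compact K\"ahler and $D$ is a divisor with simple normal crossings. A {\it chart} will be a polydisc $W=\{|z_{j}|<1/e\}\subset\Xb$, with coordinates defined near $\overline W$, in which $D=\{z_{1}\cdots z_{k}=0\}$ for some $k\ge0$. For $j\le k$ we write
$$z_{j}=e^{-y_{j}+i\vartheta_{j}},\qquad y=1+y_{1}+\cdots+y_{k}.$$
The functions $y$ of two charts are comparable near any point of their intersection. The group $\pi_{1}(W\cap X)=\Z^{k}$ is generated by the {\it meridians}, and its image under $\rho$ is the {\it local monodromy}. A {\it map over $W$} is an equivariant map defined on the preimage of $W\cap X$ in $\Xt$. Equivalently, it is a $\Z^{k}$-equivariant map on the universal cover of $W\cap X$.

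Let $s_{i}$ be sections defining the components of $D$, with small Hermitian norms, and put $q=\sum_{i}\log(-\log|s_{i}|^{2})$. Subtracting $dd^{c}q$ from a large K\"ahler form of $\Xb$, one gets a complete K\"ahler metric $\omega$ on $X$ which is comparable in every chart to
$$\sum_{j\le k}\frac{d\vartheta_{j}^{2}+dy_{j}^{2}}{y_{j}^{2}}+\sum_{j>k}|dz_{j}|^{2},$$
and for which $dq$ and $dd^{c}q$ are bounded \cite{cg}. All norms and integrals refer to $\omega$. We shall use three consequences.
\begin{enumerate}
\item[(a)] The volume is finite, smooth forms on $\Xb$ are bounded, and $y^{s}$ is square integrable on a chart for $s<1/2$.
\item[(b)] If two maps over charts containing $x\in\Xb$ have differentials $O(y^{s})$ near $x$, with $s\ge0$, then their distance is $O(y^{s}(1+\log y))$ near $x$. This is seen by integrating along a path on which the $y_{j}$ decrease.
\item[(c)] There are smooth functions $\chi_{m}:X\to[0,1]$ with compact support, equal to $1$ on any given compact set for $m$ large, such that $d\chi_{m}$ and $dd^{c}\chi_{m}$ are uniformly bounded. One takes a fixed function of $q-m$.
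\end{enumerate}

Let $Z$ be the union of the components of $D$ whose meridians act as hyperbolic isometries. A chart is {\it axial} if it meets $Z$.

\subsection{A modified energy}

The local monodromy of an axial chart is abelian and contains a hyperbolic element. So it preserves a unique geodesic, on which it acts by translations. Two charts give the same geodesic near any point of $Z$ in their intersection. Hence there are a neighborhood $U$ of $Z$ in $\Xb$ and a locally constant equivariant assignment of a geodesic $L$ to each point of $\Xt$ lying above $U$. We cover $\Xb$ by finitely many charts, the axial ones being relatively compact in $U$.

Locally on $U$, we orient $L$ and let $\tau:\HH\to\R$ be the nearest point projection to $L$ followed by an arclength coordinate. This function is smooth and $1$-Lipschitz. For an equivariant map $u$ we put
$$\alpha_{u}=d(\tau\circ u),\qquad\text{so that}\quad|\alpha_{u}|\le|du|.$$
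In an axial chart $W$, let $2\pi a_{j}$ be the signed translation length of the $j$-th meridian on $L$. It vanishes unless $\{z_{j}=0\}\subset Z$. Put $\psi_{W}=\sum_{j}a_{j}\log|z_{j}|$. With a partition of unity $(\zeta_{W})$ on $\Xb$ subordinate to the cover, we define
$$\psi=\sum_{W\text{ axial}}\zeta_{W}\psi_{W}.$$
The geodesic $L$ need not have a global orientation, so $\psi$ and $\alpha_{u}$ are only defined up to a common locally constant sign. This does no harm, since all the expressions that we integrate are even in the pair $(\psi,\alpha_{u})$.

The function $\psi$ vanishes outside a compact subset of $U$ and extends smoothly across $D-Z$. Two local equations of a component of $D$ differ by a unit, so $\psi-\psi_{W}$ extends smoothly to $W$ for every axial chart $W$. In particular {\it $dd^{c}\psi$ is bounded}. We define
\begin{equation}\label{e}
e(u)=\big(|du|^{2}-|\alpha_{u}|^{2}\big)+|\alpha_{u}-d^{c}\psi|^{2}=|du|^{2}-2(\alpha_{u},d^{c}\psi)+|d\psi|^{2}
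\end{equation}
on $U\cap X$, and $e(u)=|du|^{2}$ elsewhere. We put $\mathcal E(u)=\int_{X}e(u)$. Observe that
\begin{equation}\label{compare}
e(u)\ge0\qquad\text{and}\qquad|du|^{2}\le2e(u)+2|d\psi|^{2}.
\end{equation}

Given maps $u,v$ to $\HH$ and a smooth function $\zeta$ with values in $[0,1]$, we denote by $[u,v]_{\zeta}$ the point at fraction $\zeta$ of the segment from $u$ to $v$. The convexity of the distance gives
\begin{equation}\label{interp}
\big|d[u,v]_{\zeta}\big|\le(1-\zeta)|du|+\zeta|dv|+d(u,v)\,|d\zeta|.
\end{equation}

\begin{lemma}\label{model}
There is a smooth equivariant map $u_{0}:\Xt\to\HH$ with $\mathcal E(u_{0})<\infty$.
\end{lemma}

\begin{proof}
We first define a map $u_{W}$ over each chart $W$ of the cover. If $W$ is axial, $u_{W}$ is the map to $L$ with $\tau\circ u_{W}=\sum_{j}a_{j}\vartheta_{j}$. If all the meridians are elliptic, they have a common fixed point since they commute, and we let $u_{W}$ be this constant. Otherwise one meridian is parabolic and none is hyperbolic. The local monodromy then fixes a point at infinity, and acts on the corresponding half-space $E\times\R_{>0}$ by isometries of $E$. We choose a smooth equivariant map $v:\R^{k}\to E$, which is Lipschitz since $\R^{k}/2\pi\Z^{k}$ is compact, and put $u_{W}=(v(\vartheta),y)$. Its differential is bounded.

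Number the charts $W_{1},\dots,W_{N}$. Choose smooth functions $\kappa_{a}:\Xb\to[0,1]$ with support in $W_{a}$ such that the interiors of the sets $\{\kappa_{a}=1\}$ cover $\Xb$. Starting from any smooth equivariant map $v_{0}$, put $v_{a}=[v_{a-1},u_{W_{a}}]_{\kappa_{a}}$ and $u_{0}=v_{N}$. Near a point $x\in\Xb$, the map $u_{0}$ is obtained by interpolating only between maps $u_{W}$ with $x\in W$.

If $x\in Z$, these maps take values in $L$, and the differences of the functions $\tau\circ u_{W}$ are smooth near $x$. So near $x$ the map $u_{0}$ takes values in $L$ and $\alpha_{u_{0}}-d^{c}\psi$ is smooth on $\Xb$. Thus $e(u_{0})$ is bounded there. If $x\notin Z$, the maps $u_{W}$ and the function $\psi$ have bounded differentials near $x$. By (b) and \eqref{interp} we get $|du_{0}|=O(1+\log y)$, so $e(u_{0})$ is integrable near $x$ by (a).
\end{proof}

\subsection{Minimization}

We use the Sobolev maps of Korevaar and Schoen \cite{ks}. Their energy is lower semicontinuous for $L^{2}$ convergence \cite[Theorem 1.6.1]{ks}, and local minimizers with values in a complete ${\rm CAT}(0)$ space are locally Lipschitz \cite[Theorem 2.4.6]{ks}. Locally Lipschitz minimizers with values in $\HH$ are smooth and harmonic \cite[\S3.2]{dp}.

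\begin{prop}\label{minimize}
If $\rho$ is non-elementary, there is a smooth equivariant harmonic map $f:\Xt\to\HH$ with $\mathcal E(f)<\infty$.
\end{prop}

\begin{proof}
Let $\mathscr C$ be the set of equivariant maps of class $W^{1,2}_{loc}$ which agree with $u_{0}$ outside the preimage of a compact subset of $X$. For $u\in\mathscr C$ we have $\alpha_{u}-\alpha_{u_{0}}=dw$, where $w=\tau\circ u-\tau\circ u_{0}$. The form $w\,d\psi$ is well defined and compactly supported on $X$, and
$$(dw,d^{c}\psi)\,\omega^{n}=n\,d\psi\wedge dw\wedge\omega^{n-1}=-n\,d(w\,d\psi\wedge\omega^{n-1}).$$
By Stokes' theorem and \eqref{e},
\begin{equation}\label{null}
\mathcal E(u)=\mathcal E(u_{0})+\int_{X}\big(|du|^{2}-|du_{0}|^{2}\big)\qquad(u\in\mathscr C).
\end{equation}
In particular $\mathcal E$ is convex on $\mathscr C$, by \eqref{interp}. Let $\mathcal E_{0}\ge0$ be its infimum, and let $\mathscr C_{\varepsilon}=\{u\in\mathscr C:\mathcal E(u)\le\mathcal E_{0}+\varepsilon\}$ for $0<\varepsilon\le1$.

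Fix $o\in\HH$ and $\gamma_{1},\gamma_{2}\in\Gamma$ acting as hyperbolic isometries without common fixed point. The displacement of $p\in\HH$ under $\rho(\gamma_{i})$ is at least its distance to the axis minus a constant, and the two axes diverge. Hence
$$d(o,p)\le{\rm const}+\max_{i}d(p,\rho(\gamma_{i})p)\qquad(p\in\HH).$$
Let $K\subset\Xt$ be compact, and let $K'$ be a compact connected smooth domain containing $K$, $\gamma_{1}K$ and $\gamma_{2}K$. By \eqref{compare}, $\int_{K'}|du|^{2}$ is bounded on $\mathscr C_{1}$. By the Poincar\'e inequality so is $\int_{K}d(u(x),u(\gamma_{i}x))^{2}$, and therefore so is $\int_{K}d(o,u)^{2}$.

We can thus choose a measure $\mu$ on $X$, with positive continuous density, such that $\int d(u,u_{0})^{2}d\mu$ is bounded on $\mathscr C_{1}$. The equivariant maps at finite $L^{2}(\mu)$-distance from $u_{0}$ form a complete ${\rm CAT}(0)$ space. In it the closures of the $\mathscr C_{\varepsilon}$ are nested nonempty bounded convex sets, so they have a common point $f$. We obtain $u_{k}\in\mathscr C_{1}$ with $\mathcal E(u_{k})\to\mathcal E_{0}$ and $u_{k}\to f$ in $L^{2}_{loc}$.

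For fixed $m$, an integration by parts shows that $\int\chi_{m}(\alpha_{u},d^{c}\psi)$ is continuous in $u$ for $L^{2}_{loc}$ convergence. Hence $f$ is in $W^{1,2}_{loc}$ and $\int\chi_{m}e(f)\le\liminf_{k}\int\chi_{m}e(u_{k})\le\mathcal E_{0}$. So $\mathcal E(f)<\infty$.

It remains to see that $f$ minimizes the usual energy locally. Let $B'\Subset B$ be small balls, and let $v$ be a Sobolev map on $B$ equal to $f$ outside $B'$. Let $\zeta$ be a cut-off function supported in $B$ and equal to $1$ on $B'$. Replacing $u_{k}$ by $v_{k}=[u_{k},v]_{\zeta}$ on $B$, and accordingly on its translates, gives an element of $\mathscr C$. Since $d(u_{k},v)|d\zeta|\to0$ in $L^{2}$, formulas \eqref{null} and \eqref{interp} yield
$$\int_{B}|du_{k}|^{2}\le\int_{B}|dv_{k}|^{2}+o(1)\le\int_{B}(1-\zeta)|du_{k}|^{2}+\int_{B}\zeta|dv|^{2}+o(1).$$
So $\int\zeta|df|^{2}\le\int\zeta|dv|^{2}$, that is, $\int_{B'}|df|^{2}\le\int_{B'}|dv|^{2}$.
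\end{proof}

\subsection{The Bochner--Siu--Sampson formula}

Let $f$ be given by Proposition~\ref{minimize}. We regard it as a map to $\mathscr H$ and put $\eta=\langle df\wedge d^{c}f\rangle$. This is a nonnegative $(1,1)$-form on $X$. Differentiating $\langle f,f\rangle=-1$ twice gives
$$dd^{c}f=P+\eta f,$$
where $P$ is a $(1,1)$-form with values in $f^{*}T\HH$. Harmonicity means that $P\wedge\omega^{n-1}=0$, and pluriharmonicity means that $P=0$. Every smooth function $\varphi$ satisfies
\begin{equation}\label{scalar}
dd^{c}(d\varphi\wedge d^{c}\varphi)=-dd^{c}\varphi\wedge dd^{c}\varphi.
\end{equation}
The same computation for $f$ gives the formula of Siu and Sampson \cite{siu,sampson} in the form
\begin{equation}\label{bochner}
dd^{c}\eta\wedge\omega^{n-2}=-\langle P\wedge P\rangle\wedge\omega^{n-2}+\eta\wedge\eta\wedge\omega^{n-2}\ \ge\ c_{n}|P|^{2}\omega^{n}.
\end{equation}
Here $c_{n}>0$ comes from the Hodge--Riemann relations for the primitive form $P$.

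\begin{prop}\label{pluri}
The map $f$ is pluriharmonic.
\end{prop}

\begin{proof}
For a $2$-form $a$ on $X$, put $I_{m}(a)=\int_{X}dd^{c}\chi_{m}\wedge a\wedge\omega^{n-2}$. By \eqref{bochner} and integration by parts, it is enough to prove that $I_{m}(\eta)\to0$.

Write $\alpha=\alpha_{f}$ and $\beta=\alpha-d^{c}\psi$. Let $\eta'=(\eta-\alpha\wedge J\alpha)+\beta\wedge J\beta$ on $U\cap X$, and $\eta'=\eta$ elsewhere. Since $\tau$ is $1$-Lipschitz, $\eta'$ is a nonnegative $(1,1)$-form, and its trace is a constant multiple of $e(f)$. So $\eta'$ is integrable, and $I_{m}(\eta')\to0$ by (c). Expanding $\beta\wedge J\beta$ we find
$$\eta-\eta'=d\psi\wedge\alpha+J(d\psi\wedge\alpha)-d\psi\wedge d^{c}\psi.$$
The form $d\psi\wedge\alpha$ is closed on $X$, so $I_{m}$ vanishes on it. The second term has the same $(1,1)$-part as the first, so $I_{m}$ vanishes on it too. For the third term we use \eqref{scalar} and the relation $dd^{c}\psi=-d\beta$, which holds because $\alpha$ is closed. This gives
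$$I_{m}(\eta-\eta')=\int_{X}\chi_{m}\,dd^{c}\psi\wedge dd^{c}\psi\wedge\omega^{n-2}=\int_{X}d\chi_{m}\wedge\beta\wedge dd^{c}\psi\wedge\omega^{n-2}.$$
Now $|\beta|^{2}\le e(f)$, the form $dd^{c}\psi$ is bounded and the volume is finite. So $\beta\wedge dd^{c}\psi$ is integrable, and the last integral tends to $0$ by (c).
\end{proof}

To finish we need the following lemma, which is classical in finite dimension and is proved in section~\ref{regularity}. We write $\Delta_{0}$ for the flat Laplacian of the plane.

\begin{lemma}\label{analytic}
A smooth map $g$ from a disc to a Hilbert space which satisfies $\Delta_{0}g=N(g,dg)$, where $N$ is a continuous polynomial map, is real analytic.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{exist}]
We check that $f$ is admissible, with the form $\eta$ above and $S=\{df=0\}$. Differentiating $dd^{c}f=\eta f$ and taking the part tangent to $\HH$ gives $\eta\wedge df=0$. Hence $\eta\wedge\partial f=0$ and $\eta\wedge\eta=0$. So near a point outside $S$ we have $\eta=i\nu\wedge\overline\nu$ for a nonvanishing $(1,0)$-form $\nu$, and $\nu\wedge\partial f=0$.

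Since $\overline\partial f$ has rank at most $1$, the curvature of $f^{*}T\HH\otimes\C$ has no $(0,2)$-part. By the Koszul--Malgrange theorem for Hilbert bundles \cite[\S6]{dp}, the $(0,1)$-part of the connection is then the $\overline\partial$ operator of a holomorphic structure. As $P=0$, the form $\partial f$ is holomorphic for it. So $S$ is analytic, and it is proper because $f$ is not constant.

Near a point outside $S$, choose a linear coordinate $\varphi$ of $f$ and holomorphic coordinates such that $\varphi_{1}\neq0$, where $\varphi_{j}=\partial\varphi/\partial z_{j}$. The form $\overline\partial\partial\varphi$ is a multiple of $\eta$, hence is equal to $b\wedge\partial\varphi$ for a $(0,1)$-form $b$. Thus $\overline\partial\varphi_{j}=\varphi_{j}b$, and $\partial\varphi/\varphi_{1}$ is holomorphic. It is integrable since $\partial\partial\varphi=0$. The Frobenius theorem gives a holomorphic submersion $z$ with $dz\wedge\partial f=0$, so that locally $f=g\circ z$. We have $\Delta_{0}g=|dg|^{2}g$, so $g$ is real analytic by Lemma~\ref{analytic}. The form $\eta$ comes from the metric $|dg|^{2}|dz|^{2}$.

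Suppose that $g$ has rank $1$ on an open set. There $g=c\circ s$ locally, for a unit speed curve $c$ and a real submersion $s$. Harmonicity gives $|ds|^{2}\nabla_{c'}c'+(\Delta_{0}s)c'=0$, so $c$ is a geodesic. Since $f$ is real analytic on the connected dense set $\Xt-S$, its whole image lies in this geodesic, which is then invariant. This is impossible.
\end{proof}

\section{Actions with a fixed point at infinity}\label{focal}

We now assume that $\rho$ fixes a point of $\partial\HH$, and we prove:

\begin{prop}\label{exist2}
There is an action $\rho'$ which satisfies the hypotheses of Theorem~\ref{A}, fixes a point at infinity, has the same kernel as $\rho$, and has an admissible map.
\end{prop}

\subsection{Changing the action}

Write $\HH=E\times\R_{>0}$, where $\Gamma$ acts on $E$ by similarities. Some $\gamma_{0}\in\Gamma$ acts as a strict contraction, with fixed point $x_{0}$. By minimality, the closed affine span of $\Gamma x_{0}$ is $E$.

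By Schoenberg's theorem \cite{schoenberg}, there is a map $j_{0}$ from $E$ to a Hilbert space, with dense affine span, such that $|j_{0}(x)-j_{0}(x')|=|x-x'|^{1/4}$. Every similarity of $E$ induces a unique similarity of this space, whose ratio is the fourth root of the original one. Let $E'$ be the closed affine span of $j_{0}(\Gamma x_{0})$, and let $\rho'$ be the action on $E'\times\R_{>0}$.

The actions $\rho$ and $\rho'$ have the same hyperbolic elements. They have the same kernel, namely the pointwise stabilizer of $\Gamma x_{0}$. The axes of the conjugates of $\gamma_{0}$ form a total set, so $\rho'$ is minimal; and $\dim E'\ge1$. In particular $\Gamma$ has no fixed point in $E'$. Composing $j_{0}$ with the orthogonal projection, we get an equivariant map $j:E\to E'$ with
$$|j(x)-j(x')|\le|x-x'|^{1/4}.$$

Let $e^{\lambda(\gamma)}$ be the ratio of $\gamma$ on $E'$, so that $\lambda\in H^{1}(X,\R)$. Logarithmic $1$-forms on $\Xb$ are closed, and
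$$H^{1}(X,\C)=H^{0}(\Xb,\Omega^{1}(\log D))\oplus\overline{H^{0}(\Xb,\Omega^{1})};$$
see \cite[\S3.2]{deligne}, whose proof only uses that $\Xb$ is K\"ahler. Write $\lambda=\varpi_{1}+\overline{\varpi_{2}}$ accordingly, and let $h:\Xt\to\R$ be a primitive of ${\rm Re}(\varpi_{1}+\varpi_{2})$. Then
$$dd^{c}h=0,\qquad h\circ\gamma=h+\lambda(\gamma).$$
The residues of $\varpi_{1}$ are proportional to the values of $\lambda$ on the meridians, so $h$ locally extends smoothly across $D-Z$. If $F:\Xt\to E'$ is equivariant, the function $e^{-2h}|dF|^{2}$ descends to $X$.

\begin{lemma}
There is a smooth equivariant map $F_{0}:\Xt\to E'$ with $\int_{X}e^{-2h}|dF_{0}|^{2}<\infty$.
\end{lemma}

\begin{proof}
Cover $\Xb$ by finitely many charts. If $W$ is axial, its local monodromy is abelian and contains a strict contraction. It has a unique fixed point in $E'$, and we let $F_{W}$ be this constant.

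Otherwise the local monodromy acts on $E$ by isometries, and we choose an equivariant Lipschitz map $v:\R^{k}\to E$. With a smooth compactly supported function $\kappa$ of integral $1$ on $\R^{k}$, we put
$$F_{W}=\int_{\R^{k}}j(v(\xi))\,\kappa\Big(\frac{\xi_{1}-\vartheta_{1}}{y_{1}},\dots,\frac{\xi_{k}-\vartheta_{k}}{y_{k}}\Big)\frac{d\xi}{y_{1}\cdots y_{k}}.$$
This is a smooth map over $W$. Applying $y_{i}\partial/\partial\vartheta_{i}$ or $y_{i}\partial/\partial y_{i}$ to the kernel gives a kernel with integral $0$ and bounded $L^{1}$ norm, supported where $|\xi-\vartheta|=O(y)$. On this set $|j(v(\xi))-j(v(\vartheta))|=O(y^{1/4})$. Therefore $|dF_{W}|=O(y^{1/4})$.

Let $F_{0}=\sum\zeta_{W}F_{W}$, where $(\zeta_{W})$ is a partition of unity on $\Xb$. Near a point of $Z$ all the maps $F_{W}$ involved are the same constant, so $dF_{0}=0$. Near any other point, $h$ is bounded and $|dF_{0}|=O(y^{1/4}(1+\log y))$ by (b). We conclude by (a).
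\end{proof}

\subsection{A twisted harmonic map}

Consider the equivariant maps $F_{0}+s$, with $s$ smooth and compactly supported modulo $\Gamma$, and take a sequence $F_{k}$ of them minimizing $\int_{X}e^{-2h}|dF_{k}|^{2}$. By the parallelogram law, $dF_{k}$ converges for this norm. By the Poincar\'e inequality there are constants $c_{k}$ such that $F_{k}-c_{k}$ converges in $W^{1,2}_{loc}(\Xt)$. Let $A$ be the linear part of $\gamma_{0}$. The equivariance of $F_{k}$ shows that $(1-A)c_{k}$ converges, and $1-A$ is invertible. So $F_{k}$ converges to an equivariant map $F$, which satisfies
\begin{equation}\label{twisted}
\int_{X}e^{-2h}|dF|^{2}<\infty,\qquad d(e^{-2h}d^{c}F)\wedge\omega^{n-1}=0.
\end{equation}
The coordinates of $F$ in a Hilbert basis all solve the same scalar elliptic equation. Their local $C^{l}$ norms are thus controlled by their local $L^{2}$ norms, and are square summable. Hence $F$ is smooth.

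The next lemma is an instance of the K\"ahler identities for harmonic bundles \cite{simpson}. We prove it directly, because $dh$ need not be bounded.

\begin{lemma}
The $2$-form $R=dd^{c}F+2\,d^{c}h\wedge dF$ vanishes.
\end{lemma}

\begin{proof}
It is closed since $dd^{c}h=0$, and
$$d(e^{-2h}d^{c}F)=e^{-2h}(dd^{c}F-2\,dh\wedge d^{c}F)=e^{-2h}JR.$$
By \eqref{twisted}, $R$ is primitive. Using the scalar product of $E'$ and the Hodge--Riemann relations, we get the following identity between forms on $X$, with $c_{n}>0$:
$$d\big(e^{-2h}\langle d^{c}F\wedge R\rangle\wedge\omega^{n-2}\big)=e^{-2h}\langle JR\wedge R\rangle\wedge\omega^{n-2}=-c_{n}e^{-2h}|R|^{2}\omega^{n}.$$
We multiply by $\chi_{m}^{2}$ and apply Stokes' theorem and the Cauchy--Schwarz inequality. This gives
$$\int_{X}\chi_{m}^{2}e^{-2h}|R|^{2}\le{\rm const}\int_{X}|d\chi_{m}|^{2}e^{-2h}|dF|^{2},$$
and the right hand side tends to $0$.
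\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist2}]
Let $f=(F,e^{h})$, $\eta=dh\wedge d^{c}h$, and let $S$ be the zero set of the nonzero holomorphic form $\partial h$. Near a point outside $S$, let $z=x_{1}+ix_{2}$ be a holomorphic function with real part $h$. It is a submersion, and $\eta=dx_{1}\wedge dx_{2}$. The $(2,0)$-part of the equation $R=0$ reads $\partial h\wedge\partial F=0$, so that locally $F=G\circ z$. The equation then becomes $\Delta_{0}G=2\,\partial G/\partial x_{1}$. By Lemma~\ref{analytic}, $g=(G,e^{x_{1}})$ is real analytic.

The map $g$ has rank $2$ wherever $\partial G/\partial x_{2}\ne0$. If this derivative vanished on an open set, we would have $F=a+e^{2h}b$ with constant vectors $a,b$ on an open set, and hence on $\Xt$. Since $h$ takes all real values, the closure of $F(\Xt)$ would be the point $a$ or a half-line with endpoint $a$. Then $\Gamma$ would fix $a$, a contradiction.
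\end{proof}

\section{Classification of the actions}\label{factor}

We say that a homomorphism {\it fibers} if it factors through a fibration of $X$ onto a hyperbolic $2$-orbifold. This depends only on its kernel, and remains true when the kernel is enlarged. We first prove the following weaker form of Theorem~\ref{A}.

\begin{main}\label{dicho}
Under the hypotheses of Theorem~\ref{A}, suppose that $\rho$ does not fiber. Then $\rho$ is non-elementary, and is conjugate to $\rho_{t}\circ\theta$ for some $t\in(0,1]$ and some $\theta:\Gamma\to\PSLR$ with dense image. Moreover there is a $\theta$-equivariant holomorphic map $\Xt\to\Delta$.
\end{main}

By Propositions~\ref{exist} and~\ref{exist2}, we may assume that $\rho$ has an admissible map $f$, which is pluriharmonic if $\rho$ is non-elementary. The image of $f$ is total by minimality, and it is unbounded because some element is hyperbolic.

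\subsection{Factorization}

Let $(z,T,g)$ and $(z',T',g')$ be as in Definition~\ref{adm}, the discs being equipped with their metrics. A {\it symmetry} is a germ of holomorphic isometry $\phi$ from $T$ to $T'$ such that $g'\circ\phi=g$. Symmetries can be composed and inverted, and the transition between two submersions at the same point of $\Xt$ is a symmetry. We thus get an equivalence relation on $O=\Xt-S$ by declaring that $x\sim x'$ if some symmetry sends $z(x)$ to $z'(x')$. It is preserved by $\Gamma$. Let $\pi:O\to\Sigma_{0}$ be the quotient map, which is open.

\begin{lemma}
The space $\Sigma_{0}$ is a Riemann surface on which $\Gamma$ acts by automorphisms. The map $\pi$ is holomorphic, and $f=u\circ\pi$ on $O$ for a continuous map $u:\Sigma_{0}\to\HH$.
\end{lemma}

\begin{proof}
Fix $a\in T$ and $a'\in T'$. Let $\phi_{k}$ be symmetries whose sources tend to $a$ and whose targets tend to $a'$. A local isometry is linear in exponential coordinates. So, for a small $\delta>0$ depending only on $a$ and $a'$, and for $k$ large, $\phi_{k}$ extends real analytically to the ball $B(a,\delta)$. By analyticity the extension is still a holomorphic isometry with $g'\circ\phi_{k}=g$. A subsequence converges uniformly to such a map $\phi$, with $\phi(a)=a'$.

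The map $g'$ is injective on some nonempty open set $V\subset B(a',\delta)$. On a small disc, $\phi$ and all the $\phi_{k}$ with $k$ large in the subsequence take values in $V$. Since $g'\circ\phi_{k}=g'\circ\phi$, they agree on this disc, and hence on $B(a,\delta)$. So every such sequence has a constant subsequence, whose value sends $a$ to $a'$.

Consequently only finitely many symmetries send $a$ to $a'$, and for $\varepsilon$ small every symmetry from a point of $B(a,\varepsilon)$ to a point of $B(a',\varepsilon)$ is the continuation of one of them. For $a$ and $a'$ inequivalent, this shows that $\Sigma_{0}$ is Hausdorff. For $a=a'$, it identifies an open subset of $\Sigma_{0}$ with the quotient of $B(a,\varepsilon)$ by a finite group of automorphisms fixing $a$, which is a disc. These charts are compatible, since in each of them a function is holomorphic exactly when its pull-back to $O$ is. The other assertions are clear.
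\end{proof}

\begin{lemma}\label{aut}
Let $\pi:O'\to\Sigma$ be an equivariant holomorphic map from a connected dense invariant open subset of $\Xt$ onto a Riemann surface on which $\Gamma$ acts by automorphisms. Assume that $f=u\circ\pi$ with $u$ continuous, and let $\Lambda$ be the image of $\Gamma$ in $\Aut(\Sigma)$. Then $\rho$ factors through $\Lambda$ and the universal cover of $\Sigma$ is $\Delta$. If $\Lambda$ is not discrete, then $\rho$ is non-elementary, $\Sigma=\Delta$ and $\Lambda$ is dense in $\PSLR$.
\end{lemma}

\begin{proof}
An element acting trivially on $\Sigma$ fixes the total set $f(\Xt)$ pointwise. So $\rho$ factors through $\Lambda$, and $\Lambda$ is not virtually abelian. This rules out $\C^{*}$, the punctured disc and the annuli. As $f$ is unbounded, $\Sigma$ is not compact. Every remaining Riemann surface other than $\C$ and $\Delta$ is covered by $\Delta$ and has a discrete automorphism group. So we may assume that $\Sigma$ is $\C$ or $\Delta$.

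If $\rho$ is non-elementary, $\Lambda$ is not virtually solvable. Then $\Sigma=\Delta$, and $\Lambda$ is discrete or dense.

Suppose that $\rho$ fixes a point at infinity, so that $f=(F,e^{h})$. The function $h$ descends to a continuous function on $\Sigma$. Restricting $\pi$ to small curves and removing isolated singularities, we see that this function is harmonic. So $\partial h$ is a nonzero holomorphic $1$-form on $\Sigma$, invariant under the closure $\overline\Lambda$. If $\Lambda$ is not discrete, take a holomorphic vector field $v\ne0$ generating a one parameter subgroup of $\overline\Lambda$. The function $\partial h(v)$ is then a nonzero constant. This determines $v$, which is therefore $\Lambda$-invariant. But the centralizer of a nontrivial one parameter group of M\"obius transformations is abelian, a contradiction. So $\Lambda$ is discrete. Finally $\Sigma\ne\C$, since discrete subgroups of $\Aut(\C)$ are virtually abelian.
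\end{proof}

To cross $S$, and later $D$, we use a classical form of Picard's theorem. If $N$ is a discrete subgroup of $\PSLR$ and $C=\Delta/N$, we denote by $C^{+}$ the Riemann surface obtained by adding one point to $C$ at each cusp.

\begin{lemma}\label{picard}
Let $Y$ be a smooth hypersurface in a complex manifold $M$. Every holomorphic map $M-Y\to\Delta/N$ extends to a holomorphic map of manifolds $M\to(\Delta/N)^{+}$.
\end{lemma}

\begin{proof}
We may assume that $M-Y=(\Delta-\{0\})\times\Delta^{n-1}$. By the Schwarz lemma, the monodromy $g\in N$ has translation length $0$. The map lifts to $\Delta/\langle g\rangle$, which is a disc or a punctured disc. The lift is a bounded holomorphic function, so it extends to $M$, with values in the disc by the maximum principle. The projection $\Delta/\langle g\rangle\to(\Delta/N)^{+}$ extends over the puncture, if there is one.
\end{proof}

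\begin{prop}\label{discrete}
Let $\theta:\Gamma\to\PSLR$ have an image which is discrete and not virtually abelian. If there is a nonconstant $\theta$-equivariant holomorphic map $\Xt\to\Delta$, then $\theta$ fibers.
\end{prop}

\begin{proof}
Let $C=\Delta/\theta(\Gamma)$. By Lemma~\ref{picard}, the map $X\to C^{+}$ extends to the complement of the singular set of $D$ in $\Xb$. If $C^{+}$ were not compact, it would carry a nonconstant holomorphic function, and so would $\Xb$ by Hartogs' theorem. So $C^{+}$ is a projective curve. By Levi's extension theorem the map is meromorphic on $\Xb$, and it becomes holomorphic after blowing up above $D$.

Let $\Xb\to\overline C\to C^{+}$ be its Stein factorization. The image $C_{1}$ of $X$ in $\overline C$ has finite complement. Outside a finite subset of $C_{1}$, the map $p:X\to C_{1}$ is a locally trivial bundle with connected fiber $\Phi$. We make $C_{1}$ an orbifold by attaching to each point the greatest common divisor of the multiplicities of the components of its fiber in $X$. Then $p$ is a map of orbifolds, and the sequence
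$$\pi_{1}(\Phi)\to\Gamma\to\pi_{1}^{orb}(C_{1})\to1$$
is exact: one writes the homotopy sequence of the bundle and then kills the meridians of the components of the remaining fibers. A general fiber is sent to a point of $C$ with trivial stabilizer, so $\theta$ is trivial on $\pi_{1}(\Phi)$. Thus $\pi_{1}^{orb}(C_{1})$ surjects onto $\theta(\Gamma)$. It is not virtually abelian, so $C_{1}$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dicho}]
By Lemma~\ref{aut}, $\Sigma_{0}$ is covered by $\Delta$. Let $O'$ be the union of $O$ and of the set of points near which $S$ is a smooth hypersurface. Its complement is analytic of codimension at least $2$, so $O'$ is simply connected. By Lemma~\ref{picard}, $\pi$ extends to an equivariant holomorphic map $O'\to\Sigma_{0}^{+}$. This map is open; let $\Sigma$ be its image.

By continuity $f=u\circ\pi$ on $\pi^{-1}(\Sigma_{0})$. If $\pi(x)$ is one of the added points, the openness of $\pi$ shows that $u(a)\to f(x)$ as $a\to\pi(x)$. So $u$ extends continuously to $\Sigma$, with $f=u\circ\pi$ on $O'$. We apply Lemma~\ref{aut} again, now to $\pi:O'\to\Sigma$.

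Lift $\pi$ to a map $\widetilde\pi:O'\to\Delta$. For $\gamma\in\Gamma$, the automorphism of $\Sigma$ defined by $\gamma$ has a unique lift $\theta(\gamma)$ such that $\widetilde\pi\circ\gamma=\theta(\gamma)\circ\widetilde\pi$. This defines a homomorphism $\theta:\Gamma\to\PSLR$ with $\ker\theta\subset\ker\rho$. The bounded function $\widetilde\pi$ extends to an equivariant holomorphic map $\Xt\to\Delta$.

If $\Lambda$ were discrete, $\theta(\Gamma)$ would be discrete, and $\rho$ would fiber by Proposition~\ref{discrete}. So $\rho$ is non-elementary, $\Sigma=\Delta$, and $\theta(\Gamma)=\Lambda$ is dense. Since $f$ is pluriharmonic, $u$ is smooth, harmonic and nonconstant near the image of a point of $O$ at which $\pi$ is a submersion. Proposition~\ref{spherical} concludes the proof.
\end{proof}

\subsection{Arithmeticity}

We now apply Theorem~\ref{dicho} to other actions of $\Gamma$. Let $\theta:\Gamma\to\PGL(\C)$ be Zariski dense, and let $k$ be the field generated by the traces of the ${\rm Ad}\,\theta(\gamma)$. It is finitely generated. By a theorem of Vinberg \cite{vinberg}, $\PGL$ has a $k$-form $G$ such that $\theta(\Gamma)\subset G(k)$. For quasi-projective $X$, the next statement goes back to \cite{cs,lpt}.

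\begin{prop}\label{arith}
If $\theta$ does not fiber, then $k$ is a totally real number field and $\theta(\Gamma)$ is bounded in $G(k_{v})$ for every finite place $v$.
\end{prop}

\begin{proof}
An embedding $\sigma:k\to\C$ gives an action $\theta^{\sigma}:\Gamma\to\PGL(\C)$ on $\HH^{3}$ with the same kernel as $\theta$. Its image is not virtually solvable, so it either fixes a point of $\HH^{3}$ or is non-elementary. In the second case it cannot be minimal, by Theorem~\ref{dicho}, so it preserves a plane. In both cases the traces of ${\rm Ad}\,\theta^{\sigma}$ are real. Thus all the complex embeddings of the finitely generated field $k$ are real, and $k$ is a totally real number field.

Suppose that $\theta(\Gamma)$ is unbounded in $G(k_{v})$. Then $G(k_{v})=\PGL(k_{v})$, and $\Gamma$ acts on the Bruhat--Tits tree with a hyperbolic element. It preserves no finite set of ends, since $\theta(\Gamma)$ is not virtually solvable. By \cite{bim}, the automorphism group of the tree acts on $\HHI$, and there is an equivariant embedding $\iota$ of the set of vertices such that $\cosh d(\iota(a),\iota(b))=e^{d(a,b)}$. It extends injectively to the ends.

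Consider the resulting action of $\Gamma$ on its minimal subspace. An element of its kernel fixes infinitely many ends of the tree, hence lies in $\ker\theta$. So this action satisfies the hypotheses of Theorem~\ref{dicho} and does not fiber. By Proposition~\ref{spherical}, it has arbitrarily small positive translation lengths. But its translation lengths are those on the tree, which are integers. This is a contradiction.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{A}}

Suppose that $\rho$ does not fiber. By Theorem~\ref{dicho}, it is non-elementary and conjugate to $\rho_{t}\circ\theta$. In particular $\dim\HH$ is $2$ or $\infty$. The homomorphism $\theta$ does not fiber, so Proposition~\ref{arith} applies to it.

Let $v_{1},\dots,v_{r}$ be the real places of $k$ at which $G$ splits, $v_{1}$ being the inclusion $k\subset\R$. They give actions $\theta_{i}:\Gamma\to G(k_{v_{i}})\simeq\Isom(\HH^{2})$, with $\theta_{1}=\theta$, which are non-elementary and do not fiber. By Theorem~\ref{dicho}, we can choose the isomorphisms so that $\theta_{i}(\Gamma)\subset\PSLR$ and so that there are $\theta_{i}$-equivariant holomorphic maps $\pi_{i}:\Xt\to\Delta$.

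For each finite place $v$, choose a compact open subgroup $K_{v}$ of $G(k_{v})$ containing $\theta(\Gamma)$. Since $\Gamma$ is finitely generated, we can take for $K_{v}$ the group of integral points for almost all $v$. Let $\Lambda$ be the group of elements of $G(k)$ which lie in every $K_{v}$, and in $\PSLR$ at every $v_{i}$. By the theorem of Borel and Harish-Chandra, it is an irreducible arithmetic lattice in $\PSLR^{r}$. It contains the image of $(\theta_{1},\dots,\theta_{r})$, and $r\ge2$ because $\theta_{1}(\Gamma)$ is dense. The map $(\pi_{1},\dots,\pi_{r})$ defines the required map $X\to\Delta^{r}/\Lambda$.

It remains to prove the finiteness statement. The affine variety ${\rm Hom}(\Gamma,\PGL(\C))$ has finitely many irreducible components, all defined over $\overline\Q$. Let $V$ be one which contains $\theta$, and let $\theta'\in V$ be generic over $\overline\Q$. Then $\ker\theta'\subset\ker\theta$. So $\theta'$ does not fiber, and its image is not virtually solvable, hence is Zariski dense. By Proposition~\ref{arith} the traces of ${\rm Ad}\,\theta'$ are algebraic, and by genericity the trace functions are constant on $V$. There are thus finitely many possibilities for the character of the irreducible representation ${\rm Ad}\,\theta$. This character determines $\theta$ up to conjugacy in $\PGL(\R)$, a group in which $\PSLR$ has index $2$. \qed

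\section{Quasi-K\"ahler groups in the Cremona group}\label{cremona}

We use two results on the action of $\bir$ on the Picard--Manin space. The first is Cantat's theorem in the appendix of \cite{dp}: a subgroup which contains a hyperbolic element, and has an infinite normal subgroup fixing a point, is conjugate to a subgroup of $G_{toric}$. The second is the gap property of Blanc and Cantat \cite[Corollary 2.7]{bc}: the translation lengths of hyperbolic elements are bounded below by a positive constant. We use it to exclude the actions $\rho_{t}$, as Zhao does for higher rank lattices \cite{zhao}.

\begin{proof}[Proof of Theorem~\ref{B}]
The minimal subspace $\HH_{\rho}$ is separable. Let $A$ be the normal subgroup of $\rho(\Gamma)$ which fixes it pointwise. If $A$ is infinite, Cantat's theorem applies. We assume that $A$ is finite. If $\HH_{\rho}$ is a geodesic, $\rho(\Gamma)/A$ is a discrete subgroup of $\Isom(\R)$ by the gap property, so $\rho(\Gamma)$ is virtually cyclic.

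Otherwise we apply Theorem~\ref{A} to $\HH_{\rho}$. In its second case there would be arbitrarily small positive translation lengths, by Proposition~\ref{spherical}. So there is a fibration $p:X\to C$ with $\rho(\ker p_{*})\subset A$. The group $\Gamma/(\ker p_{*}\cap\ker\rho)$ is then an extension of $\pi_{1}^{orb}(C)$ by a finite group. It has a subgroup of finite index which injects into $\pi_{1}^{orb}(C)$. This is clear if $C$ is not compact, since $\pi_{1}^{orb}(C)$ is then virtually free; for compact $C$, see the proof of \cite[Corollary 2]{dp}.

The preimage $\Gamma_{1}<\Gamma$ of this subgroup satisfies $\Gamma_{1}\cap\ker p_{*}\subset\ker\rho$. The corresponding finite cover of $X$ is quasi-K\"ahler, by the theorems of Grauert--Remmert and Hironaka. Proposition~\ref{discrete} shows that the restriction of $p_{*}$ to $\Gamma_{1}$ fibers. Hence so does the restriction of $\rho$.
\end{proof}

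\section{About the analyticity of solutions}\label{regularity}

We prove Lemma~\ref{analytic} by the usual parameter trick (see for instance \cite{angenent}), which does not depend on the dimension of the target.

Let $B$ be a small disc centered at a point $z_{0}$, and let $\zeta$ be a smooth function with compact support in $B$ and $\zeta(z_{0})=1$. For small $a\in\R^{2}$, the map $\Phi_{a}(z)=z+\zeta(z)a$ is a diffeomorphism of $B$. For a map $w\in W^{2,2}\cap W^{1,2}_{0}$ on $B$, with values in our Hilbert space, we put
$$Q(a,w)=\big(\Delta_{0}v-N(v,dv)\big)\circ\Phi_{a},\qquad\text{where }v=(g+w)\circ\Phi_{a}^{-1}.$$
By the chain rule, $Q(a,w)$ is linear in the second derivatives of $g+w$ and polynomial in $g+w$ and its first derivatives, with coefficients depending analytically on $a$. In dimension $2$, the space $W^{1,2}$ embeds in every $L^{p}$ with $p<\infty$. So $Q$ is an analytic map with values in $L^{2}$.

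Its differential in $w$ at $(0,0)$ is the sum of $\Delta_{0}$ and of a first order operator whose coefficients are bounded independently of $B$. The operator $\Delta_{0}:W^{2,2}\cap W^{1,2}_{0}\to L^{2}$ is invertible, as one sees coordinate by coordinate. Moreover $\|w\|_{W^{1,2}}\le{\rm const}\cdot{\rm diam}(B)\,\|\Delta_{0}w\|_{L^{2}}$. So this differential is invertible when $B$ is small.

By the analytic implicit function theorem, the zeros of $Q$ near $(0,0)$ form the graph of an analytic map $a\mapsto w(a)$. Since $g\circ\Phi_{a}-g$ is such a zero, it equals $w(a)$. Evaluation at $z_{0}$ is continuous on $W^{2,2}$, so $g(z_{0}+a)=g(z_{0})+w(a)(z_{0})$ is analytic in $a$. \qed

\end{document}
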